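# Finite presentability in Majid's tree: all normalisations of the type A R-matrix

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $q\in\mathbb C$ be transcendental, and fix $\log q$. Let $V$ be the vector representation of $U_q(\mathfrak{sl}_n)$, and let $\check R$ be its standard Hecke braiding, with eigenvalues $q$ and $-q^{-1}$.

For $s\in\mathbb Q$, let $B_n(s)$ be the Nichols algebra of $(V,q^s\check R)$, that is, the free braided vector algebra modulo the radical of its pairing with the covector algebra. Majid's double-bosonization [M], with normalisation constant $q^{-s-1/n}$, gives a Hopf algebra
$$U_n(s)=B_n(s)^\vee\otimes\widetilde{U_q^{\rm ext}}(\mathfrak{sl}_n)\otimes B_n(s).$$
For $s\ne-1$, the new node has Cartan entry $-k$, where $k=2/(1+s)$.

**Known results.** Hu and Hu [HH4] cross from type $A_{n-1}$ to types $B_n,C_n,D_n$ by choosing a module and a normalisation and imposing finitely many relations. Their type $B$ theorem is the case $s=0$. Their sequel [HH5] obtains further Drinfeld–Jimbo algebras by grafting.

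Rosso [R], Ufer [U] and Grabowski [G] treat general extensions of Dynkin diagrams. Ufer describes the relations when the extended algebra is defined by quantum Serre relations, as happens here for positive integers $k$.

For diagonal braidings, Heckenberger and Zheng [HZ] decide freeness, and Angiono [A] proves finite presentation when the root system is finite. Infinite presentations occur for some affine superalgebras [Y]. Deciding finite presentability of a Nichols algebra is regarded as very difficult in general [GVV]. I know of no result deciding it for non-integral $k$ with $-1<s\le-1/n$.

**Theorem.** *Let $n\ge2$ and $s\in\mathbb Q$, and assume that $n\ge5$ or $s\ge-1/2$. The following are equivalent.*

- (a) *$U_n(s)$ is a finitely presented algebra.*
- (b) *$B_n(s)$ is finitely presented.*
- (c) *The positive part of the corresponding contragredient Lie algebra is finitely presented.*
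- (d) *$s\le-1$, or $s>-1/n$, or $2/(1+s)$ is an integer.*

So for $n\ge5$ we determine every rational normalisation at which finitely many relations suffice for the construction of [HH4] on $V$. The new part is (c)⇒(d), a converse to the Gabber–Kac theorem for this family. It says that on $-1<s\le-1/n$, **the quantum Kac–Moody algebras are the only finitely presented branches**.

**Corollary 1.** *The Nichols algebra of $V$, with the braiding $q^{-1/n}\check R$ given by the universal R-matrix, is finitely presented if and only if $n\le3$.*

**Corollary 2.** *Let $\mathfrak g$ be a simple Lie algebra and $M$ a finite-dimensional simple $U_q(\mathfrak g)$-module. Suppose its highest weight restricts to $\omega_1$ on a subdiagram $A_{n-1}$ with roots of square length $2$. Rescale the braiding so that the highest weight vector has self-braiding $q^{1+s}$. If $(n,s)$ is as in the Theorem and violates (d), then the Nichols algebra of $M$ is not finitely presented.*

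Corollary 2 applies to the exterior square used for the type $D$ crossing.

For $n\le4$ and $s<-1/2$ I do not obtain a full classification, although §8 settles infinitely many intervals of parameters for $n=3,4$.

## 2. Reduction to a Lie algebra

Give $\mathbb Z^n$ the form $(\varepsilon_i,\varepsilon_j)=\delta_{ij}+s$, and put $\alpha_0=\varepsilon_1$ and $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$. Let $\mathfrak f$ be the free real Lie algebra on $e_0,\dots,e_{n-1}$, with $\deg e_i=\alpha_i$. Let $\mathfrak n=\mathfrak f/\mathfrak r$ be the positive part of the contragredient algebra of the matrix $((\alpha_i,\alpha_j))$.

Define a linear form by $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$, and put
$$Q(\mu)=(\mu,\mu)-2(\rho,\mu).$$
We use three known facts.

- **(F1)** The ideal $\mathfrak r$ is generated in non-simple degrees with $Q=0$ ([GK]; [K, Prop. 9.11]). If $k$ is a positive integer or $s\le-1$, it is generated by finitely many Serre relations ([K, Thms. 9.11, 11.13.1]).
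- **(F2)** $B_n(s)\#U_q^+(\mathfrak{sl}_n)$ is the Nichols algebra $\mathcal B$ of the diagonal braiding $q^{(\alpha_i,\alpha_j)}$. The analogous statement holds for every finite-dimensional simple module ([R]; [U, §7]).
- **(F3)** $\mathcal B$ is a flat graded deformation of $U(\mathfrak n)$. It is obtained by applying the Etingof–Kazhdan functor to the Borel Lie bialgebras $\mathfrak h\ltimes\mathfrak f\to\mathfrak h\ltimes\mathfrak n$ ([EK, 3.3–3.5], valid for every symmetrizable matrix).

**(a)⇔(b).** Keep only the relations of degree at most $d$ in the two braided groups. They remain dually paired, and their double-bosonization is finitely presented and has a triangular decomposition. These algebras have colimit $U_n(s)$. The sequence stabilises exactly when (b) holds.

**(b)⇔(c).** In (F2), the relations of $B_n(s)$ of degree at most $d$ form a $U_q^+$-submodule. So $B_n(s)$ is finitely presented if and only if $\mathcal B$ is.

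If $\mathfrak n$ is finitely presented, lifts of its relations present $\mathcal B$, by flatness.

Conversely, suppose $\mathcal B$ is presented in heights at most $d$. Let $\mathfrak n'$ be defined by the relations of $\mathfrak n$ of height at most $d$. Then $\mathfrak h\ltimes\mathfrak n'$ is a Lie bialgebra, and its quantization agrees with that of $\mathfrak h\ltimes\mathfrak n$ up to height $d$. Its generators therefore satisfy all relations of $\mathcal B$. Hence
$$\dim U(\mathfrak n')_\beta\le\dim\mathcal B_\beta=\dim U(\mathfrak n)_\beta$$
for every $\beta$, and $\mathfrak n'=\mathfrak n$.

**(d)⇒(c).** Use (F1). For $s>-1/n$ the form is positive definite, so $Q=0$ has finitely many lattice points.

Corollary 1 is the case $k=2n/(n-1)$. Corollary 2 follows from (F2), because the Nichols algebra of a subdiagram is the quotient by the remaining generators.

**From now on assume $-1<s\le-1/n$ and $k\notin\mathbb Z$, and put $K=\lceil k\rceil$.**

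Write $\gamma<\beta$ if $\beta-\gamma$ is a nonzero sum of simple roots. Call $\beta$ a *relation degree* if $\mathfrak r_\beta$ is not contained in the ideal generated by the $\mathfrak r_\gamma$ with $\gamma<\beta$. We must find infinitely many relation degrees. It suffices to do so for a smaller $n$.

For $\mu=\sum\mu_i\varepsilon_i$, put $m=\sum\mu_i$ and $\ell=m-\mu_1$. These are the coefficients of $\alpha_0$ and $\alpha_1$. Put $c(\mu)=\frac12\sum\mu_i(\mu_i-2i+1)$. Then
$$\frac Q2=c(\mu)+s\binom m2=\frac{m(m-1)}k-m\ell+\Pi,\qquad \Pi=\binom\ell2+c(\mu_2,\dots,\mu_n).\tag{1}$$
On partitions, $c$ is the content sum, and it is monotone for dominance. For columns $[a]=\varepsilon_1+\dots+\varepsilon_a$,
$$c\Big(\sum_i[a_i]\Big)=\sum_{i<j}\min(a_i,a_j)-\sum_i\binom{a_i}2.\tag{2}$$

Call $\mu$ *bad* if it is a partition with $\mu_2\ge1$ and $Q(\mu)\ge0$. Then:

**(M)** *If $\mu$ is bad, then $Q(\mu+x\varepsilon_1)>0$ for every real $x>0$.*

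Indeed, $|s|m(m-1)\le2c(\mu)\le m(\mu_1-1)$. So this convex function of $x$ has derivative $2\mu_1-1-|s|(2m-1)\ge1-|s|>0$ at $0$.

## 3. A criterion for relation degrees

The first lemma adapts the positivity argument of [K, §§11.6–11.7].

**Lemma 1.** *Let $\beta$ be non-simple with $Q(\beta)=0$. Let $L$ be a graded quotient of $\mathfrak f$ with $L_\beta\ne0$. Suppose $Q(\gamma)<0$ for every non-simple $\gamma<\beta$ with $L_\gamma\ne0$. Then $\beta$ is a relation degree.*

*Proof.* Suppose not. By (F1), $\mathfrak f\to L$ factors through $\mathfrak n$ in degrees $\le\beta$.

Give $\mathfrak n$ its nondegenerate contravariant form, with $\langle e_i,e_i\rangle=1$. Let $\partial^*:\mathfrak n\to\Lambda^2\mathfrak n$ be adjoint to the bracket $\partial$. It is injective in non-simple degrees, since $\partial$ is onto there. For $y$ of degree $\gamma$, expanding $\langle[e_i,y],[u,v]\rangle=\langle y,[f_i,[u,v]]\rangle$ gives
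$$\partial^*[e_i,y]=e_i\cdot\partial^*y-(\alpha_i,\gamma)\,e_i\wedge y.$$
By induction $\partial\partial^*=-Q(\gamma)/2$ on $\mathfrak n_\gamma$, so
$$\langle\partial^*x,\partial^*x\rangle=-\tfrac12Q(\gamma)\langle x,x\rangle.\tag{3}$$

In degrees $\le\beta$, let $C$ be the orthogonal of $\ker(\mathfrak n\to L)$. Then $\dim C_\gamma=\dim L_\gamma$. Also $\partial^*C\subset\Lambda^2C$, because the kernel is an ideal. By (3) and induction, $C_\gamma$ is positive definite for $\gamma<\beta$. For $0\ne x\in C_\beta$, the left side of (3) is then positive and the right side is zero. ∎

Let $\mathfrak n_K$ be the positive part of the Kac–Moody algebra obtained by replacing the Cartan entry $-k$ by $-K$. For $w$ in its Weyl group, let $\Phi_w$ be the set of positive roots made negative by $w^{-1}$. The function $Q$ still refers to $k$.

**Lemma 2.** *Let $L$ be a graded quotient of $\mathfrak n_K$. Let $\beta\in w(\operatorname{supp}L)$ be positive and non-simple, with $Q(\beta)=0$. Suppose that for no bad $\mu<\beta$ does $\mu+\mathbb N\Phi_w$ meet $\Phi_w\cup w(\operatorname{supp}L)$. Then $\beta$ is a relation degree.*

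*Proof.* Let $I\subset\mathfrak n_K$ be the ideal generated by the root spaces of bad degrees $\mu<\beta$.

Non-simple roots with $m\le1$ are sums $\alpha_i+\dots+\alpha_j$ and have $Q<0$. For fixed $m\ge2$, the corresponding part of $\mathfrak n_K$ is a polynomial $\mathfrak{gl}_n$-module. Each simple summand is generated under $e_1,\dots,e_{n-1}$ by a vector whose degree is a partition with $\mu_2\ge1$. This degree maximises $Q$ on the summand. Hence $I$ contains every non-simple root space below $\beta$ with $Q\ge0$.

Lift $w$ to an automorphism. Write $\mathfrak n_K=\mathfrak p\oplus\mathfrak q$, where $\mathfrak p=\mathfrak n_K\cap w\mathfrak n_K$ and $\mathfrak q$ has roots $\Phi_w$. Let $\mathfrak k=\ker(\mathfrak n_K\to L)$.

By hypothesis, $U(\mathfrak q)$ sends the generators of $I$ into $\mathfrak p\cap w\mathfrak k$, which is an ideal of $\mathfrak p$. Since $U(\mathfrak n_K)=U(\mathfrak p)U(\mathfrak q)$, we get $I\subset w\mathfrak k$. Thus $(\mathfrak n_K/I)_\beta\ne0$, and Lemma 1 applies. ∎

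## 4. Chains

A *chain* is a row of letters $1,\dots,\ell$ with *weights* $g_i\in\mathbb Z_{\ge0}$, divided into consecutive blocks of sizes at most $n-1$.

For $0<i<\ell$, put $d_i=1$ if $i$ and $i+1$ lie in the same block, and $d_i=2$ otherwise. Put $d_0=d_\ell=1$. The *valence* of letter $i$ is $g_i+d_{i-1}+d_i$. It is the degree in $z_i$ of
$$F=z_1z_\ell\prod_{i<\ell}(z_i-z_{i+1})^{d_i}\prod_iz_i^{g_i}.$$

Let $\mathcal T$ be the free associative algebra on symbols $\mathsf x_{a,j}$, for $2\le a\le n$ and $j\ge0$, of degree $\varepsilon_a+(j-1)\varepsilon_1$. Put $\mathsf x(\xi,z)=\sum\xi_az^j\mathsf x_{a,j}$. Define a linear form $P$, supported on words of length $\ell$, by
$$P\big(\mathsf x(\xi_1,z_1)\cdots\mathsf x(\xi_\ell,z_\ell)\big)=F(z)\prod_{\text{blocks }B}\det(\xi_{i,a})_{i\in B,\ 2\le a\le|B|+1}.$$
A block of size $h$ has *degree* $[h+1]+(\text{its total weight})\varepsilon_1$. The form $P$ is homogeneous, of degree the sum of the block degrees. This is the degree of the chain.

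Consider the words on which $P\neq0$. A *cut* is the degree of a nonempty proper prefix of such a word. A *factor* is the degree of a nonempty consecutive subword. A cut equals the degree of the preceding blocks plus one of the following:

- at a block boundary, $\lambda\varepsilon_1$ with $|\lambda|\le1$;
- after $a<h$ letters of a block, a sum of $a$ distinct vectors among $\varepsilon_2,\dots,\varepsilon_{h+1}$, plus $(\text{their weights}+\lambda)\varepsilon_1$ with $\lambda\in\{0,1\}$.

**Lemma 3.** *Suppose all valences are at most $K$, and that either*

1. *all blocks have size at most $2$ and $\ell$ is odd, or*
2. *all blocks have size at least $2$ and the sequence of sizes is not a palindrome.*

*Then $\mathfrak n_K$ has a graded quotient $L$ which is nonzero in the degree of the chain. Every degree of $L$ involving $\alpha_1$ lies in $\gamma-\mathbb N\varepsilon_1$ for some factor $\gamma$.*

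*Proof.* Define derivations of $\mathcal T$ by
$$e_0\mathsf x_{a,j}=(j+1)\mathsf x_{a,j+1},\qquad e_i\mathsf x_{a,j}=\delta_{ia}\mathsf x_{a+1,j}\quad(i\ge2).$$
Let $\mathfrak d$ be the Lie algebra they generate. Then
$$\mathcal J=\{u: P(D(aub))=0\text{ for all }D\in U(\mathfrak d),\ a,b\in\mathcal T\}$$
is a graded $\mathfrak d$-stable ideal. Let $L\subset\mathfrak d\ltimes\mathcal T/\mathcal J$ be generated by $\mathfrak d$ and $e_1=\mathsf x_{2,0}$.

We have $P\circ e_i=0$ for $i\ge2$, while $e_0$ acts on $F$ by $\sum\partial/\partial z_i$. This gives the assertion on degrees.

These derivatives preserve divisibility by $(z_i-z_{i+1})^{d_i}$, and two symbols in one block must have different indices $a$. So $[\mathsf x_{2,0},\mathsf x_{3,0}]$ and $[\mathsf x_{2,0},\mathsf x_{2,1}]$ lie in $\mathcal J$. So does $\mathsf x_{2,K+1}$, by the valence bound. The other Serre relations are immediate.

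It remains to show that $P$ is nonzero on a Lie element. We remove letters from the ends, in the spirit of [DT]. Use elements $\mathsf x=\mathsf x(\xi,z)$, truncated at $j=K$, with a new nonzero $z$ at each step. There are two moves.

- *Two-sided.* We have $P(a[\mathsf x,[\mathsf x,u]]b)=-2P(a\mathsf xu\mathsf xb)$, since $F$ vanishes when adjacent variables agree. If the two ends of $u$ lie in different blocks, a generic $\xi$ keeps both determinants nonzero.
- *One-sided.* If $\xi$ kills the current right determinant but not the left one, then $P(a[\mathsf x,u]b)=P(a\mathsf xub)$. The mirror move is also available.

It suffices to reach a single remaining letter. In case 1, two-sided moves do this.

In case 2, remove equal end blocks until the end blocks have $h>h'$ letters left. Their determinants are decomposable alternating forms with kernels of codimensions $h$ and $h'$. So a one-sided move can shorten the longer block. Reach $(h'+1,h')$ in this way, and then $(1,0)$ by two-sided moves. Either one letter remains, or the next block has size at least $2$ and we repeat. ∎

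By (M) and Lemma 2 with $w=1$, we obtain:

**(★)** *If such a chain has non-simple degree $\beta$ with $Q(\beta)=0$, and no proper factor is bad, then $\beta$ is a relation degree.*

## 5. Long chains ending on the quadric

We shall use linearly independent $X,Y,Z\in\mathbb Z^n$, spanning a lattice $\Lambda$, and real vectors $\nu\in X+\mathbb RY$ and $Z'\in Z+\mathbb RY$. They will satisfy $(\nu,\nu)=0$, $(\nu,Y)>0$ and $(\nu,\rho)>0$. Put
$$\chi=(\nu,\cdot)/(\nu,Y).$$

**Lemma 4.** *Let $\beta^\circ\in\Lambda$ satisfy $Q(\beta^\circ)=0$ and $(\nu,\rho-\beta^\circ)>0$. There is a sequence*
$$\beta=N\nu+TZ'+bY\in\beta^\circ+2\Lambda$$
*with $Q(\beta)=0$, with $N,T\to\infty$, and with $T,b=o(N)$. If $\chi(Z')<0$, then $b\to+\infty$.*

*Proof.* The ambient form has at most one nonpositive eigenvalue, and $\nu,Y$ span a hyperbolic plane. So $\Lambda$ has signature $(2,1)$.

A rational hyperbolic plane $u^\perp$ has irrational null lines when $-\det(\Lambda)(u,u)$ is not a square. Such planes are dense: take $u$ in a residue class modulo a good prime on which this number is a non-residue. Choose one whose null vectors $\nu_\pm$ are both close to $\nu$ and have positive $Z$-coordinate.

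Let $\rho'$ represent $(\rho-\beta^\circ,\cdot)$ on this plane. Since $(\nu_+,\nu_-)<0$, the vector $-\rho'$ is a positive combination of $\nu_+$ and $\nu_-$.

Pell's equation gives an integral isometry $A$ of the plane expanding $\nu_+$. After replacing $A$ by a power, the points $\beta^\circ+\rho'-A^i\rho'$ lie in $\beta^\circ+2\Lambda$. They satisfy $Q=0$ and tend to infinity along $\nu_+$. Let $\nu_+\to\nu$ and take a diagonal sequence.

Finally, $Q(\beta)=0$ gives $T\chi(Z')+b=O(1)+o(T+|b|)$, which proves the last assertion. ∎

**The recipe.** Fix $0<r_0\le r_1$ with $2r_1<\chi(\rho)$. Choose $\delta>0$ small, and then $N$ large; $o(1)$ refers to $N\to\infty$. Put
$$r(i)=\min\{r_1,\ r_0+\delta^2\min(i,N-i)\}+2\delta,\qquad f(i)=\Big(1-\frac{2i}N\Big)r(i),$$
$$\beta_i=\frac iN\beta+f(i)Y.$$

1. Line up $N$ *main blocks*, each of real degree $\nu$.
2. Insert $T$ *defects*, each adding $Z'$. The $j$-th lies within bounded distance of position $(j-\frac12)N/T$.
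3. Add a *cap* $r(0)Y$ at each end. Add the *correction* $(b/N+f(i)-f(i-1))Y$ to the $i$-th main block.
4. Round the partial sums of the $Y$-coefficients to the nearest integers.

The total degree is $\beta$. The correction coefficients have absolute value at most $\delta^2+o(1)$, and they are nonnegative if $b\to+\infty$.

Before rounding, a block boundary preceded by $i$ main blocks is at $\beta_i+\vartheta Z'$, with $|\vartheta|\le\frac12+o(1)$. Moreover $\vartheta=o(1)$ within bounded distance of either end.

Suppose that, apart from corrections, each cut differs in $\chi$ by at most $r_0$ from a neighbouring unrounded boundary. If $r_1\ge r_0+\frac12|\chi(Z')|$, then each cut has the form
$$\beta_i+d,\qquad |\chi(d)|\le r(i)-\delta,\tag{4}$$
with $d$ bounded independently of $\delta$ and $N$.

**Lemma 5.** *Assume (4). There is $R$, independent of small $\delta$ and large $N$, such that every proper factor containing at least $R$ main blocks has $Q<0$.*

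*Proof.* Put $\bar r=r_1+2\delta$. A cut equals $(i/N)\beta+d'$, where
$$\delta-2\bar r\,i/N\le\chi(d')\le2\bar r(1-i/N)-\delta.$$
The endpoints $0$ and $\beta$ satisfy this without the terms $\pm\delta$. So a proper factor is $\tau\beta+d$, with $d$ bounded and $\chi(d)\le2\bar r(1-\tau)-\delta$.

Since $(\beta,\cdot)/(\beta,Y)\to\chi$,
$$\begin{aligned}Q(\tau\beta+d)&=2\tau\big[(\beta,d)-(1-\tau)(\rho,\beta)\big]+Q(d)\\&\le-2\tau(1-\tau)\big[(\rho,\beta)-2\bar r(\beta,Y)\big]-\delta\tau(\beta,Y)+O(1).\end{aligned}$$
The last bracket is at least a fixed positive multiple of $N$. For a large constant $R'$, the first term therefore dominates $O(1)$ when $R'\le\tau N\le N-R'$. When $\tau N>N-R'$, the second term tends to $-\infty$. ∎

Call the other factors *short*. A short factor meets at most one defect. There are only finitely many possible types of short factor. Hence a fixed non-strict inequality that they satisfy up to $O(\delta)+o(1)$ holds exactly. We use this without further comment.

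## 6. The case $k<4$

Choose $H\ge2$ with $\frac1{H+1}\le|s|<\frac1H$. We may take $n=H+1$. Define $p\in(0,1]$ by
$$|s|=\frac{H+p^2}{(H+p)^2}.$$
If $H=2$, then $p<1$ because $k\ne3$. Put
$$X=[H+1],\qquad Y=-\varepsilon_{H+1},\qquad Z=Z'=\varepsilon_1,\qquad\nu=X+(1-p)Y.$$
Then $\nu$ is null, and
$$\eta:=(\nu,Y)=\frac{H(1-p)}{H+p},\qquad\eta_1:=(\nu,\varepsilon_1)=\frac{p(1-p)}{H+p},$$
$$2(\nu,\rho)=H^2-1+(2H+1)p+\eta_1.$$

If $p<1$, apply Lemma 4, with $\beta^\circ=\alpha_1$ for $H=2$ and $\beta^\circ=0$ otherwise.

If $p=1$, then $\nu$ lies in the radical, and we use no defects. Take $\beta=N\nu+bY$ with
$$n(n+1)N=b(b+2n+1),$$
where $b$ runs through positive multiples of $n(n+1)$. Then $Q(\beta)=0$. Here $(\beta,Y)=b(1+s)$ tends to infinity and is $o(N)$. So the proof of Lemma 5 applies with $\chi=(Y,\cdot)/(Y,Y)$ and any $r_1$.

In both cases $\chi(\varepsilon_a)=p/H$ for $a\le H$, and $\chi(\varepsilon_{H+1})=-1$.

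**The chain.** Take $r_0=\frac12+p$. After rounding, each block other than the first and last has $Y$-coefficient $0$ or $1$. It is accordingly *tall*, of degree $[H+1]$, or *low*, of degree $[H]$.

The end blocks have real coefficient $\frac32+O(\delta)$, which we round to $1$. The first two and last two blocks are then low.

A defect puts weight $1$ on the second letter of a tall block. Tall blocks occur with bounded gaps, so this is possible. All other weights are zero. Valences are at most $4=K$ if $H=2$, and at most $3=K$ otherwise.

If $H=2$, the number of letters is odd, by the choice of $\beta^\circ$. If $H\ge3$ and the sizes form a palindrome, first swap an adjacent tall and low block near position $N/3$. Thus Lemma 3 applies.

Each cut lies within $p$, in $\chi$, of a neighbouring rounded boundary. In the first two blocks the cuts have $p/H\le\chi\le2p+p/H$, and the last two blocks are symmetric, so the exceptional rounding is harmless. Hence (4) holds with $r_1=r_0+p/(2H)$, increased by $1$ if $H\ge3$ to allow for the swap. Since $\eta\le1$, we have $4r_1\eta<2(\nu,\rho)$, as required.

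**Short factors.** Suppose one is bad. By (M), we may increase its first coordinate to the maximum allowed at its two ends. It is then dominated by
$$\mu=J\nu+xY+\pi,\qquad\pi=[a]+[a']+t\varepsilon_1,\qquad a,a'\le H,\quad t\le1.$$
Here $J\nu+xY$ is the weight-free degree of its $J$ full blocks, with an end block of the chain counted in $\pi$ instead. The number of full tall blocks is $v=pJ-x$. We have $|x|\le1$ if $H=2$, and $|x|\le2$ otherwise.

We show that $Q(\mu)<0$, a contradiction. Expanding, and using $(|\pi|-x)(|\pi|-x-1)\ge-\frac14$, gives
$$Q(\mu)\le x^2+\tfrac{|s|}4+2c(\pi)-(2H+1)v-J\big(H^2-1-2x\eta-(4H+1)\eta_1\big).\tag{5}$$
By (2), $c(\pi)\le1+2t$.

*Suppose $H\ge3$.* If $t=1$ and $v=0$, then $\max(a,a')\ge3$ or $\pi=[2]+\varepsilon_1$, so $c(\pi)\le0$. If $t=J=0$, then $\max(a,a')\ge2$, and again $c(\pi)\le0$. By (1), this settles $J=0$.

For $J\ge1$ we have
$$2c(\pi)-(2H+1)v\le2,\qquad(4H+1)\eta_1\le\tfrac{13}{12},\qquad x^2+2Jx\eta\le4J.$$
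The last bound uses $|x|\le2$, $-J\le x\le pJ$ and $\eta\le1-p$. So (5) gives $Q\le\frac{25}{12}-\frac{35}{12}J<0$.

*Suppose $H=2$ and $v\ge1$.* We have $9\eta_1\le\frac92p(1-p)<p+0.7$. So the bracket in (5) is at least $0.3+p$, and at least $2.3-p$ if $x\le0$. This settles $v\ge2$.

If $v=1$, then $x^2\le|pJ-1|$. Thus $Q\le\frac18-0.3J$ for $x\ge0$, and $Q\le\frac{17}8-2.3J$ for $x<0$. Both bounds are negative.

*Suppose $H=2$ and $v=0$.* Now $\mu$ has two rows, with $D=\mu_1-\mu_2\le2$. Replace $J$ by $\max(J,1)$, so that $m\le2J+5$ and $p\le1/J$. Then
$$Q=\frac{D(D+2)}2-\frac{3m}2+\kappa m(m-1),\qquad\kappa=\frac12-|s|\le\frac{4J-1}{2(2J+1)^2},\qquad\kappa<\frac16.$$
If $D\le1$, then $Q\le(m-1)(\kappa m-\frac32)<0$.

If $D=2$, then $4\le m\le2J+4$, and $Q$ is convex in $m$. At $m=4$ it equals $12\kappa-2<0$. At $m=2J+4$ it is at most
$$-\frac{2(J-1)(2J^2-J-4)}{(2J+1)^2},$$
with strict inequality for $J=1$. So it is negative there too.

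By (★), all sufficiently large $\beta$ in our sequence are relation degrees.

## 7. The case $k>4$, first part

For $k>4$, let $\hat\sigma$ be the larger root of $z^2-kz+\frac58k$. In this section assume
$$\Delta:=\hat\sigma+\tfrac54<K,$$
and take $n=5$. Note that $\Delta>3$.

**The chain.** Put $X=[5]$, $Y=\varepsilon_1$ and $Z=[4]$. Main blocks have size $4$ and defects are blocks of size $3$. Give the outer letters of each block real weight $\Delta-3$, and the inner letters real weight $\Delta-2$. This defines $\nu$ and $Z'$. By (1), $\nu$ is null, and
$$\chi=m-\hat\sigma\ell,\qquad\chi(Z')=-\frac14,\qquad\chi(\rho)=\frac{\hat\sigma/k+5/2}{2\hat\sigma/k-1}>\frac72.$$

Apply the recipe with $\beta^\circ=0$, $r_0=\frac32$ and $r_1=\frac{13}8$. Put the caps on the end letters, and round letter by letter.

Before rounding, a cut after $a$ letters inside a block differs in $\chi$ from the start of that block by $a/4-1$ or $a/4$. So (4) holds.

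The end letters have real valence $\Delta+\frac12+O(\delta)$ and rounding error at most $\frac12$. The others have real valence less than $K$. So all rounded valences are at most $K$. Move one defect by one place, if necessary, to avoid a palindrome. Then Lemma 3 applies.

**Short factors.** Suppose a bad short factor meets $J$ blocks, in pieces of sizes $a_1,\dots,a_J$. By (2),
$$\Pi\le\sum_{i<j}\big(a_ia_j+\min(a_i,a_j)\big)\le\tfrac12\Big(\ell^2-\sum a_i^2+(J-1)\ell\Big).\tag{6}$$
Its coordinate $m$ is at most the sum of its valences minus the sum of its internal $d_i$. The latter sum is $\ell+J-2$.

If $J=1$, then $m<k\ell+1$ and $\Pi\le0$. If $J=2$ and $\ell\le3$, then $m<k\ell$ and $\Pi\le\ell$. In both cases (1) gives $Q\le0$ at the stated upper bound for $m$, contradicting (M).

Otherwise $J\ge2$ and $\ell\ge4$. Put $\omega=J-\ell/4=\sum(4-a_i)/4$, which lies in $[0,\frac74]$. The valences sum to at most $\Delta\ell+1$, so
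$$m\le\hat\sigma\ell+x,\qquad x=3-\omega.$$

We claim that $\sum a_i(a_i-3+\omega)\ge0$. Pieces of size $1$ and $2$ contribute $\omega-2$ and $2\omega-2$. They also add $\frac34$ and $\frac12$ to $\omega$. Any piece of size at least $3$ contributes at least $3\omega$, which compensates for all of them. If there is no such piece, the sizes are $(2,2)$ and the sum is zero.

By (6), the claim gives $\ell(x-1)+\Pi\le\frac58\ell^2$. At $m=\hat\sigma\ell+x$, equation (1) therefore gives
$$\frac Q2\le-\ell\Big(1-\frac{\hat\sigma}k\Big)(2x-1)+\frac{x(x-1)}k<0.$$
The last step uses $1-\hat\sigma/k=5/(8\hat\sigma)>1/(2k)$, $\ell\ge4$ and $1\le x\le3$. This contradicts (M), so (★) applies.

## 8. The case $k>4$, second part

Now assume $\hat\sigma\ge K-\frac54$, and take $n=3$. Let $\sigma$ be the larger root of $z^2-kz+k$, and put
$$y=\frac1{\sigma-2},\qquad u=\frac{1+y}{1+2y},\qquad\theta=K-1-\sigma.$$

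**Estimates.** Since $\hat\sigma\ge\frac{15}4$, we have $k\ge\frac92$ and $0<y\le1$. Subtracting the two quadratic equations shows that $d=\hat\sigma-\sigma$ satisfies
$$d+uyd^2=\tfrac38(1+2y).$$
As $u\ge\frac23$, the left side is at least the right side at $d=\frac34$. At $d=\frac5{12}+\frac y2$, it exceeds the right side by at least $\frac1{24}-\frac{29}{216}y+\frac5{18}y^2>0$. Since $\theta\le d+\frac14$, we obtain
$$\theta\le1,\qquad3\theta\le2+\tfrac32y.\tag{7}$$

Use the linear coordinates $\ell$, $x=m-\sigma\ell$ and $t=\mu_3$. Equation (1) becomes
$$\frac{\sigma Q}2=\frac{\ell(x-C_t)}y+ux(x-1)+\sigma t(t-1),\qquad C_t=2+3y+t(1+2y).\tag{8}$$
Together with (M), this shows that a bad partition satisfies
$$x>1;\qquad x>2\ \text{ if }t=0;\qquad x\ge3+\frac2{\sigma-1}\ \text{ if }t=1.\tag{9}$$
For the last bound, $Q$ vanishes at that value of $x$ when $\ell=2$, and it decreases with $\ell$.

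**The Weyl group element.** In the Weyl group for $K$, put $G_i=(s_0s_1)^i\alpha_0$ and $x_i=x(G_i)$. Then
$$G_1=(K-1)\alpha_0+\alpha_1,\qquad G_{i+1}=(K-2)G_i-G_{i-1},\qquad x_0=1,\quad x_1=\theta.$$
The quantity
$$x_i^2-(K-2)x_ix_{i+1}+x_{i+1}^2=1-\theta(\sigma-1)$$
is independent of $i$. It is negative because $k=\sigma+1+\frac1{\sigma-1}<K$.

Hence all $x_i$ are positive. They cannot be nonincreasing forever, since the recurrence would force the limit $0$. Let $j\ge1$ be the first index with $x_{j+1}>x_j$, and put
$$w=(s_0s_1)^j,\qquad g=\frac{x_{j-1}}{x_j}-1\in[0,K-4),\qquad S=\sum_{i=1}^{j-1}x_i.$$
Summing the recurrence gives $(K-4)S\le1-\theta$. Also
$$(1-\theta)/y=K-4+\big(1-\theta(\sigma-1)\big)<K-4.$$
So $S<y$.

If $j\ge2$, then $x_i\le x_{i-1}/(K-3)\le x_{i-1}/2$ for $1\le i<j$. Consequently
$$x_j\le\frac12,\qquad3x_j+2S\le5x_1\le\frac5{K-3}<2+\frac2{\sigma-1}.\tag{10}$$
For $K=5$, the last step uses $\sigma<4$.

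With $\zeta=\alpha_2-\alpha_0$, we have
$$[3]=2[2]+\zeta,\qquad w[2]=G_j-G_{j-1},\qquad w\zeta=\alpha_2+G_0+2\sum_{i=1}^{j-1}G_i,$$
and $\Phi_w=\{G_i,\ G_i+G_{i+1}:0\le i<j\}$.

**The chain.** We now transport all degrees, cuts and factors by $w$. Thus $X=w[2]$, $Y=G_j$ and $Z=w[3]$.

A main block is a single letter of real weight $g$. A defect has two letters, each of real weight $g+g'/2$. Here $g'=\frac34y$ if $j=1$, and $g'=0$ otherwise.

Then $x(\nu)=t(\nu)=0$, so $\nu$ is null, and $Z'=2\nu+w\zeta+g'Y$. By (8),
$$x_j\chi=x-(1+2y)t,\qquad x_j\chi(\rho)=2+3y,\qquad x_j\chi(Z')=2S-2y+g'x_j<0.$$

Take $r_0=\frac32$ and $r_1=\frac32+\frac12|\chi(Z')|$. For $j\ge2$, the inequality $2r_1<\chi(\rho)$ follows from (10). For $j=1$ it reads $3\theta<2+y+\frac34y\theta$. This is clear if $\theta\le\frac23$, and it follows from (7) otherwise.

Choose $\beta^\circ\in\{\alpha_0,\alpha_1\}$ with $\ell(w^{-1}\beta^\circ)$ odd. Both choices satisfy the hypothesis of Lemma 4. Apply the recipe as in §7.

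The weights are nonnegative because $b\to\infty$. The valences are at most $K$ because $g<K-4$. The number of letters is odd. So Lemma 3 gives a quotient $L$.

Before rounding, the letter $\mathsf x_{2,\bullet}$ of a defect contributes $\nu+(g'/2+\lambda)Y$, with $\lambda\in\{-1,0\}$, measured from the adjacent boundary. The other letter contributes the rest of $Z'$. Thus (4) holds, and short factors satisfy
$$t\le1,\qquad x\le3x_j+t(1+2S+g'x_j).\tag{11}$$

**The hypothesis of Lemma 2.** If it fails, there is a bad $\mu<\beta$ with
$$\gamma-\mu\in\Gamma:=\mathbb NG_0+\dots+\mathbb NG_j.$$
Here $\gamma$ is a factor, or lies in $\Phi_w\cup\{G_j\}$, or equals $w\alpha_2=w\zeta+G_j$. We have $t(\mu)=t(\gamma)$ and $x(\mu)\le x(\gamma)$.

Elements of $\Phi_w\cup\{G_j\}$ have $t=0$ and $x\le2$, so (9) excludes them. If $j\ge2$, then (9)–(11) also exclude $w\alpha_2$ and all short factors.

Let $j=1$. The vector $w\alpha_2$ has $\ell=t=1$, whereas a partition has $\ell\ge2t$. So it is excluded.

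For a short factor, consider the form $x-\theta\ell$. It takes the values $-1,0,1$ on $w[2],G_1,w\zeta$, so it is nonpositive on factors. It is nonnegative on $\Gamma$. Hence $\mu$ satisfies $1<x\le\ell$, and also (11). By (7), $x<C_t$, so (8) gives
$$\frac{\sigma Q(\mu)}2\le x\Big(u(x-1)-\frac{C_t-x}y\Big).$$

We have $u(3\theta-1)<\frac32$. For $y>\frac12$ this follows from $\theta\le1$, and for $y\le\frac12$ from the second bound in (7). Also $u(1+\frac34y)\le\frac54$. Therefore:

- for $t=0$, $\ u(x-1)<\frac32\le(C_0-x)/y$;
- for $t=1$, $\ u(x-1)<\frac{11}4\le(C_1-x)/y$.

So $Q(\mu)<0$, a contradiction.

Finally, for any $j$, let $\gamma$ be a factor with $M\ge R$ main blocks, possibly $\beta$ itself. By Lemma 5, $Q(\gamma)\le0$ and $\mu\ne\gamma$. We have $\gamma=M\nu+O(1)+M\,o(1)$.

Put $\kappa=x_j/\ell(G_j)>0$. The form $x-\kappa\ell$ is nonnegative on $\Gamma$, and $x(\mu)>0$. So
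$$\kappa\,\ell(\mu)\ge\kappa\,\ell(\gamma)-x(\gamma).$$
After enlarging $R$, the coordinate $\ell$ is thus at least a fixed positive multiple of $M$ on the segment from $\mu$ to $\gamma$. On this segment $x>1$ and $t=O(1)+M\,o(1)$.

By (8), the derivative of $\sigma Q/2$ along each $G_i$ with $0\le i\le j$ is at least
$$\big(x_i\ell-\ell(G_i)C_t\big)/y.$$
This is positive for $R$ and $N$ large. Hence $Q(\gamma)>Q(\mu)\ge0$, a contradiction.

Lemma 2 now gives infinitely many relation degrees. Sections 6–8 cover every non-integral $k$, and only §7 requires $n\ge5$. This proves (c)⇒(d), and the Theorem. ∎
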